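# Almost-Injective One-Way Functions and Pseudorandom Generators from Any One-Way Function

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether one-way functions can be made injective. The known constructions from an arbitrary one-way function guarantee unique preimages only on an inverse-polynomial fraction of the inputs. Stronger guarantees have required either structure in the given function or additional assumptions, such as obfuscation. We show that every one-way function yields, for every $\varepsilon>0$, a pseudorandom generator that is injective on all but a $2^{-m^{1-\varepsilon}}$ fraction of its $m$-bit seeds. The generator runs in polynomial time with $\varepsilon\log m$ bits of advice per input length. Without advice, it has the same guarantees on a set of lengths that meets every sufficiently late interval $[m,m+m^{\varepsilon}]$. In the non-uniform model, this settles the existence of almost-injective one-way functions and of entropy-preserving pseudorandom generators: each is equivalent to the existence of one-way functions. Our construction is black-box, and we observe that black-box constructions with short advice cannot eliminate the exceptional inputs.

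## 1 Introduction

One-way functions are the basic assumption of complexity-based cryptography. Their definition says nothing about how many preimages an output has, and much of the difficulty in working with them comes from this freedom.

Pseudorandom generators and universal one-way hash functions were first built from one-way permutations and from injective or regular one-way functions [6, 17]. Extending these results to arbitrary one-way functions took substantially more work [8, 20]. The extensions cope with the collisions of the given function but do not remove them. For instance, Liu and Pass [13] note that the known generators from arbitrary one-way functions do not appear to preserve the entropy of their seed.

This leaves a basic question: *can the collisions of an arbitrary one-way function be removed without making it easy to invert?*

If all collisions must be removed, there are black-box barriers, beginning with Rudich's thesis [22, 14]. These barriers do not cover a length-increasing function that has collisions on a negligible fraction of its inputs. Such a function can replace an injective one whenever uniqueness is needed only for an honestly sampled input.

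The natural attempt is to append a hash of the input to the output. If $f(x)$ has $2^r$ preimages, a hash of $r+\omega(\log n)$ bits isolates $x$. A security reduction, on the other hand, can simulate a hash of $r+O(\log n)$ bits, by guessing the excess. The difficulty is that $r$ varies with $x$, so a single hash length is too short for some inputs and too long for others. Taking $q$ independent copies concentrates the average of $r$. However, the total still fluctuates by an amount proportional to $\sqrt q$, which is far more than a reduction can guess.

We create a margin of $q$ bits that absorbs this fluctuation. The $q$ copies serve as the randomness in $q$ bit commitments, and we hash the randomness together with the committed bits. In the real distribution the committed bits are determined, so the hash only has to identify the randomness. In an indistinguishable distribution the committed bits are perfectly hidden, so the input has $q$ more bits of entropy. A hash length between the two entropies isolates the input in the first distribution and gives a nearly uniform value in the second.

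The result has two qualifications. Injectivity holds with overwhelming probability over the input, and not for every input. Also, the hash length depends on one small integer that we do not know how to compute efficiently, and we supply it as advice.

### 1.1 Summary of Main Results

To our knowledge, this is the first construction from arbitrary one-way functions, uniform or non-uniform, of a one-way function that is injective on almost all inputs. We give an informal account of the results here.

**Main Theorems:**

*A Window of Hash Lengths:* Theorem 4.1 shows that for any length-doubling generator there is an interval of hash lengths, of width $q/2$, on which our basic function is both almost injective and pseudorandom.

*Almost-Injective Generators:* Theorem 5.1 gives, from any one-way function, a generator of any polynomial output length with $\varepsilon\log m$ bits of advice. Its first $m+d$ output bits determine the $m$-bit seed except with probability $2^{-d}+2^{-m^{1-\varepsilon}}$. The loss of Shannon entropy obeys the same bound. Corollary 5.2 derives almost-injective one-way functions and entropy-preserving generators.

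*Constructions without Advice:* Theorem 5.3 obtains the same guarantees from a uniform algorithm, on a set of input lengths with gaps at most $m^\varepsilon$.

*Exact Injectivity:* Proposition 6.1 extends the classical black-box barrier for injective functions to constructions with short advice. Thus the advice in Theorem 5.1 cannot also be used, in a black-box way, to remove all collisions.

**Roadmap:** Section 2 gives definitions and tools. Section 3 analyzes the commitments in two indistinguishable modes, and Section 4 adds the hash. Section 5 constructs the generator and derives its consequences. Section 6 treats exact injectivity. Section 7 discusses the scope of the results, and Section 8 concludes. All proofs are in Appendix A.

### 1.2 Related Work

**Injectivity from general assumptions:** Hashing an input to the length dictated by its number of preimages is a central technique of Håstad, Impagliazzo, Levin and Luby [8]. So are the use of repetition to concentrate entropy and the use of an entropy estimate as advice. We rely on all three. Bitansky, Paneth and Wichs [2] construct *sometimes-injective* one-way functions from any one-way function. These are injective and hard to invert on an inverse-polynomial fraction of their domain. They then obtain fully injective families by also assuming indistinguishability obfuscation. Barak, Ong and Vadhan [1] use a derandomization assumption to obtain functions whose output determines a hard-to-compute part of the input. Goldreich, Levin and Nisan [7] give injective one-way functions from number-theoretic assumptions.

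**Entropy-preserving generators:** Liu and Pass [13] introduced generators whose output loses at most $O(\log m)$ bits of the seed's entropy. They construct them from regular one-way functions. From arbitrary one-way functions they obtain a conditional version, in which pseudorandomness and entropy preservation hold given an event of inverse-polynomial probability. That event depends on the secret input, so it cannot be fixed by advice. Our generator needs no conditioning, and its entropy loss can be made negligible.

**Lossy modes:** Our commitments are Naor's [16], and their equivocal mode is due to Di Crescenzo, Ishai and Ostrovsky [4]. Proving security by passing to a mode that loses information is the method of Peikert and Waters [18]. Hemenway and Ostrovsky [10] obtain injective functions in this way from lossy encryption with messages longer than the randomness, a condition far from satisfied in our setting.

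The closest works in technique are those of Hazay, López-Alt, Wee and Wichs [9] on leakage resilience, and of Quach, Waters and Wichs [19] on *targeted lossy functions*. The latter lose information about a chosen input, in a mode that is undetectable even given that input. They are constructed in [19] from injective generators, or from one-way functions under a relaxation of injectivity. The function in Section 3 is of this kind, and we claim no novelty for its two modes. Our contribution is to use the gap between the modes to eliminate the collisions of the underlying generator.

**Black-box barriers:** Rudich [22] and Kahn, Saks and Smyth [12] separate one-way permutations from one-way functions; see also [15]. Mahmoody and Pass [14] separate non-interactive commitments, and hence injective one-way functions, from one-way functions. Rotem and Segev [21] examine the limits of Rudich's barrier.

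## 2 Model and Preliminaries

Logarithms are in base two, and $U_k$ is uniform on $\{0,1\}^k$. Adversaries are circuits of polynomial size. A polynomial-time function $f$ is *one-way* if every adversary finds a preimage of $f(U_k)$ with negligible probability. A length-increasing polynomial-time function is a *pseudorandom generator* if every adversary distinguishes its output from a uniform string with negligible advantage. A function is computable *with $a(m)$ bits of advice* if its algorithm also receives a string of that length that depends only on the input length $m$.

**Definition 2.1.** The *ambiguity* of a function $F$ on $\{0,1\}^m$ is
$$
\operatorname{amb}(F)=\Pr_{x\leftarrow U_m}\big[\exists\, x'\neq x:\ F(x')=F(x)\big].
$$
A sequence of functions is *almost injective* if its ambiguity is negligible.

Ambiguity is an information-theoretic quantity. The second preimage counts whether or not it can be found efficiently.

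We use three standard facts.

1. If one-way functions exist, then for every polynomial $p(k)>k$ there is a pseudorandom generator from $k$ to $p(k)$ bits [8, 5].
2. A random $L\times s$ binary Toeplitz matrix $h$ is described by $L+s-1$ uniform bits, and $\Pr_h[h(w)=h(w')]=2^{-L}$ for all $w\ne w'$.
3. If $R$ is a sum of $q$ independent variables in $[0,k]$, then each of the events $R\ge \mathbb E R+\tau$ and $R\le \mathbb E R-\tau$ has probability at most $\exp(-2\tau^2/(qk^2))$ [11].

We also need the leftover hash lemma [8] in the following form, whose proof we include for completeness.

**Lemma 2.2.** Let $(W,Z)$ be jointly distributed, with $W\in\{0,1\}^s$, and write $p(w\mid z)=\Pr[W=w\mid Z=z]$. Suppose that $p(W\mid Z)\le 2^{-K}$ except with probability $\beta$. If $h$ is an independent random $L\times s$ Toeplitz matrix, then the statistical distance between $(Z,h,h(W))$ and $(Z,h,U_L)$ is at most $\beta+\frac12\, 2^{(L-K)/2}$.

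## 3 Two Modes of Commitment

Fix $k\ge5$ and a function $G:\{0,1\}^k\to\{0,1\}^{2k}$. Define
$$
r(x)=\log\big|G^{-1}(G(x))\big|\in[0,k],\qquad \mu=\mathbb E\,[r(U_k)].
$$
Thus $\mu$ is the average number of bits of the seed that $G$ loses. We assume nothing about the distribution of $r$.

The secret input is
$$
w=(x_1,\dots,x_q,c_1,\dots,c_q),\qquad x_i\in\{0,1\}^k,\quad c_i\in\{0,1\}.
$$
It has length $s=(k+1)q$. Given a public string $v=(v_1,\dots,v_q)$ with $v_i\in\{0,1\}^{2k}$, let
$$
Y_v(w)=\big(G(x_i)\oplus c_iv_i\big)_{i=1}^q,\qquad R(w)=\sum_{i=1}^q r(x_i).
$$
For uniform $w$, Hoeffding's inequality gives
$$
\Pr\Big[R(w)\ge q\mu+\tfrac q8\Big]\le e^{-q/(32k^2)},\qquad
\Pr\Big[R(w)\le q\mu-\tfrac q8\Big]\le e^{-q/(32k^2)}. \tag{1}
$$

### 3.1 The Real Mode

In the *real mode*, $v$ is uniform and independent of $w$. Since the image of $G$ is sparse, a commitment can rarely be opened to the opposite bit. The inputs consistent with $Y_v(w)$ therefore come mostly from the collisions of $G$.

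**Lemma 3.1.** For every $w$ and uniform $v$,
$$
\mathbb E_v\,\big|\{w':Y_v(w')=Y_v(w)\}\big|\le 2^{R(w)+q/16}.
$$

### 3.2 The Planted Mode

In the *planted mode*, we draw $w$ uniformly, draw independent uniform seeds $x_1',\dots,x_q'$, and set
$$
v_i=G(x_i)\oplus G(x_i').
$$
If $G$ is pseudorandom, the two modes are indistinguishable even given $w$, because the seeds $x_i'$ are used nowhere else. In the planted mode, however, every commitment has an opening to each bit. The posterior probability of the true input can be computed exactly.

**Lemma 3.2.** In the planted mode, let $Z=(v,Y_v(w))$. For every pair $(w,z)$ of positive probability,
$$
p(w\mid z)=2^{-R(w)-q}.
$$

The two lemmas involve the same random quantity $R(w)$. Their exponents differ by a term linear in $q$, whereas $R(w)$ has standard deviation at most $k\sqrt q$.

## 4 A Window of Hash Lengths

For an integer $L\ge1$, define
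$$
C_L(v,h,w)=\big(v,\ h,\ Y_v(w),\ h(w)\big),
$$
where $h$ is the description of an $L\times s$ Toeplitz matrix. All of $v$, $h$ and $w$ are part of the input. In particular, $C_L$ needs no trusted setup, and the planted mode appears only in the analysis.

**Theorem 4.1.** Let $\eta=e^{-q/(32k^2)}+2^{-q/16}$.

1. If $L\ge q(\mu+\frac14)$, then $\operatorname{amb}(C_L)\le\eta$.
2. Suppose that $L\le q(\mu+\frac34)$, that $G$ has a circuit of size $S_G$, and that circuits of size $S$ distinguish $G(U_k)$ from $U_{2k}$ with advantage at most $\gamma$. Then circuits of size $S-\operatorname{poly}(k,q,L,S_G)$ distinguish the output of $C_L$ from uniform with advantage at most $3q\gamma+\eta$.

The first part is a union bound over the inputs counted in Lemma 3.1. For the second part, we move to the planted mode. This step is valid even though the output contains $h(w)$, since the modes are indistinguishable given all of $w$. In the planted mode, Lemmas 3.2 and 2.2 let us replace $h(w)$ by a uniform string. What remains depends on the seeds only through their images under $G$, and so it is pseudorandom.

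*Remark:* The hash may be much longer than $q$, so the committed bits cannot act as a one-time pad for it. The collisions of $G$ supply about $q\mu$ of the entropy that the hash extracts. The committed bits only have to cover the excess.

## 5 Almost-Injective Generators

### 5.1 The Construction

Fix a rational $\varepsilon\in(0,1)$ and a polynomially bounded, polynomial-time computable output length $\ell(m)>m$. For a sufficiently large seed length $m$, set
$$
k=\lfloor m^{\varepsilon/4}\rfloor,\qquad q=2\Big\lfloor\frac{m}{20(k+1)}\Big\rfloor,\qquad s=(k+1)q.
$$
Let $G$ be a length-doubling pseudorandom generator on $k$-bit seeds, with average loss $\mu_k$. Let $G^+$ be a pseudorandom generator from $k$ bits to at least $\ell(m)$ bits. The advice is the integer
$$
j_k=\big\lceil 2\mu_k+\tfrac12\big\rceil\in\{1,\dots,2k+1\}.
$$
We set $L=j_kq/2$, which satisfies the conditions on $L$ in both parts of Theorem 4.1.

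**Algorithm (the generator $P$).** On a seed of length $m$:

1. Split the seed into $(\rho,w)$ with $|w|=s$.
2. From disjoint segments of $\rho$, read $v$, an $L\times s$ Toeplitz matrix $h$, and an $(s+q+k)\times(2kq+L)$ Toeplitz matrix $g$.
3. Compute $(z,u)=g\big(Y_v(w),h(w)\big)$, where $|z|=s+q$ and $|u|=k$.
4. Output the first $\ell(m)$ bits of $\big(\rho,\ z,\ G^+(u)\big)$.

Since $L\le s$, the three segments in step 2 have lengths at most $2s$, $2s$ and $5s$. They fit inside $\rho$ because $10s\le m$. The second hash $g$ ensures that a short prefix of the output already determines the seed. Write $P_{m,d}$ for the function on $\{0,1\}^m$ given by the first $m+d$ output bits of $P$.

**Theorem 5.1.** Suppose that one-way functions exist. Then $P$ is a pseudorandom generator with output length $\ell(m)$, computable in polynomial time with $\varepsilon\log m$ bits of advice. For all sufficiently large $m$ and all $1\le d\le\ell(m)-m$:

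1. $\operatorname{amb}(P_{m,d})\le 2^{-d}+2^{-m^{1-\varepsilon}}$.
2. The Shannon entropy of $P_{m,d}(U_m)$ is at least $m-2^{-d}-2^{-m^{1-\varepsilon}}$.

For $d\ge m$, the terms $2^{-d}$ can be omitted.

### 5.2 Consequences

**Corollary 5.2.** The following are equivalent, where the functions in items 2–4 are computable with $O(\log m)$ bits of advice.

1. One-way functions exist.
2. There is an almost-injective one-way function from $m$ to $m+\lceil\log^2 m\rceil$ bits.
3. There is an almost-injective pseudorandom generator from $m$ to $2m$ bits.
4. For every integer $c\ge1$, there is a pseudorandom generator from $m$ to $m+\lceil c\log m\rceil$ bits whose output has entropy $m-o(1)$.

Theorem 5.1 also gives a general way to make the coins of an algorithm unique. Suppose that an algorithm uses $t=\operatorname{poly}(m)$ coins. Take $\ell(m)=2m+t$, publish the first $2m$ output bits of $P$ as a tag, and use the other $t$ bits as the coins. The tag determines the seed, and hence the coins, except with probability $2^{-m^{1-\varepsilon}}$. Yet the tag and the coins are jointly indistinguishable from independent uniform strings. The change therefore has a negligible effect on every efficient security experiment. For example, any key-generation algorithm can be modified so that an honestly generated public key almost always has a unique generating seed.

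### 5.3 Constructions without Advice

The advice takes only $2k+1$ values, and many consecutive seed lengths share the same $k$. A uniform algorithm can therefore try a different value at each length.

**Theorem 5.3.** Suppose that one-way functions exist. For every $\varepsilon$ and $\ell$ as above, there are a polynomial-time algorithm without advice and a set $\Lambda\subseteq\mathbb N$ such that:

1. $\Lambda$ meets $[m,m+m^\varepsilon]$ for all sufficiently large $m$.
2. On seed lengths in $\Lambda$, the algorithm is a pseudorandom generator and satisfies the ambiguity and entropy bounds of Theorem 5.1.

*Remark:* Suppose that an estimate $\tilde\mu_k\in[0,k]$ with $|\tilde\mu_k-\mu_k|\le\frac18$ can be computed in deterministic polynomial time. Then $L=\lceil q(\tilde\mu_k+\frac12)\rceil$ lies in the window, and the construction is uniform at all large lengths. Only the mean of $r$ is needed, so $G$ may still be very far from regular.

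## 6 Exact Injectivity

Since our construction uses advice, one may ask whether advice could also remove the remaining collisions. For black-box constructions with short advice, it cannot. In the following statement, $A$ is the set of possible advice strings, and algorithms are charged only for oracle queries.

**Proposition 6.1.** For each $a$ in a finite set $A$, let $F_a$ be a deterministic algorithm on $\{0,1\}^m$ that makes at most $t$ queries to $f:\{0,1\}^n\to\{0,1\}^n$. There is a partial function $\pi$, defined on at most $2t|A|$ points, such that for each $a\in A$ one of the following holds.

1. For every $f$ extending $\pi$, the function $F_a^f$ is not injective.
2. There is an algorithm making at most $2t(t+1)$ queries that recovers $x$ from $F_a^f(x)$, for every $x$ and every $f$ extending $\pi$.

Moreover, an algorithm making $T$ queries inverts a uniformly random extension of $\pi$, on the image of a uniform input, with probability at most $(4t|A|+2T+2)/2^n$.

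When $t$ and $|A|$ are polynomial in $n$, a random extension of $\pi$ is thus hard to invert, while every advice string yields a function that is either non-injective or easy to invert. The proof plants one collision for each advice string that admits one. The remaining functions are inverted by the certificate argument of Blum and Impagliazzo [3], as in Rudich's barrier [22]. Partially fixed random oracles are also used in [14].

## 7 Discussion

The construction uses the generator $G$ only as an oracle, and each reduction runs the distinguisher once on a classical input. The argument therefore also applies to quantum distinguishers when $G$ and $G^+$ are secure against them. We have not optimized efficiency. The seed must be polynomially longer than that of $G$, since the concentration in (1) requires $q\gg k^2$.

The role of the advice differs from the role of chance in sometimes-injective functions. There, whether the hash length is correct depends on the secret input, and each new sample must be lucky again. Here, one public integer is correct for all but an exponentially small fraction of the inputs. Errors in this integer are also one-sided. By Theorem 4.1, an overestimate preserves almost-injectivity, and an underestimate preserves pseudorandomness.

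Our guarantee concerns randomly sampled inputs. A party that chooses its own input may be able to select an exceptional one. In particular, the results do not give non-interactive commitments that bind a malicious sender, in agreement with [14].

## 8 Conclusion

In the non-uniform model, almost-injectivity and entropy preservation require no assumption beyond one-wayness. Two questions remain open. The first is whether the advice can be removed at all input lengths; we have not shown that it is necessary. The second is whether one-way functions yield a keyed family in which almost every member is injective on its entire domain. Proposition 6.1 does not exclude this, because such a family may have far more than $2^n$ keys.

## Appendix A: Proofs

**Proof (Lemma 2.2).** Fix $z$. Let $b(w)=p(w\mid z)$ when this value is at most $2^{-K}$, and let $b(w)=0$ otherwise. Put $\alpha=\sum_w b(w)\le1$ and $b_h(y)=\sum_{w:h(w)=y}b(w)$. Since distinct inputs collide with probability $2^{-L}$,
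$$
\mathbb E_h\sum_y\big(b_h(y)-\alpha2^{-L}\big)^2
=\mathbb E_h\sum_y b_h(y)^2-\alpha^22^{-L}
\le\sum_w b(w)^2\le2^{-K}.
$$
By Cauchy–Schwarz,
$$
\mathbb E_h\sum_y\big|b_h(y)-\alpha2^{-L}\big|\le2^{(L-K)/2}.
$$
Restoring the omitted mass to both distributions adds at most $2(1-\alpha)$ to this $\ell_1$ distance. The expectation of $1-\alpha$ over $Z$ is at most $\beta$. Averaging over $Z$ and dividing by two proves the lemma. ∎

**Proof (Lemma 3.1).** Consider a pair $(\tilde x,\tilde c)$ with $G(\tilde x)\oplus\tilde cv_i=G(x_i)\oplus c_iv_i$. Either $\tilde c=c_i$ and $G(\tilde x)=G(x_i)$, or $\tilde c\ne c_i$ and $G(\tilde x)=G(x_i)\oplus v_i$. The number of such pairs is
$$
N_i=2^{r(x_i)}+\big|G^{-1}(G(x_i)\oplus v_i)\big|.
$$
As $v_i$ is uniform on $\{0,1\}^{2k}$, the second term has expectation $2^k/2^{2k}=2^{-k}$. Hence
$$
\mathbb E N_i\le2^{r(x_i)}(1+2^{-k})\le2^{r(x_i)+1/16},
$$
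where the last step uses $k\ge5$. The set in the lemma has size $\prod_iN_i$, and the $N_i$ are independent for fixed $w$. Multiplying the expectations gives the bound. ∎

**Proof (Lemma 3.2).** Relabel the seeds by setting $u_i^{c_i}=x_i$ and $u_i^{1-c_i}=x_i'$. For each value of $c$ this is a bijection. Thus the seeds $u_i^0,u_i^1$ and the bits $c_i$ are all uniform and independent. For either value of $c_i$,
$$
v_i=G(u_i^0)\oplus G(u_i^1),\qquad G(x_i)\oplus c_iv_i=G(u_i^0). \tag{2}
$$
So $Z$ determines, and is determined by, the list $\big(G(u_i^0),G(u_i^1)\big)_{i\le q}$.

Conditioned on this list, $c$ is still uniform, each $u_i^b$ is uniform on the preimage set of its image, and all these variables remain independent. Take a value $w=(x,c)$ consistent with the list. The bits $c$ have conditional probability $2^{-q}$. The events $u_i^{c_i}=x_i$ have conditional probabilities $2^{-r(x_i)}$. The product is $2^{-q-R(w)}$. ∎

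**Proof (Theorem 4.1).** *Part 1.* The output contains $v$ and $h$, so a second preimage differs from the first only in $w$. Fix $w$ with $R(w)<q\mu+q/8$. For fixed $v$, each $w'\ne w$ with $Y_v(w')=Y_v(w)$ satisfies $h(w')=h(w)$ with probability $2^{-L}$. By Lemma 3.1 and a union bound, a second preimage exists with probability at most
$$
2^{R(w)+q/16-L}\le2^{q/8+q/16-q/4}=2^{-q/16}
$$
over $v$ and $h$. By (1), the other values of $w$ have total probability at most $e^{-q/(32k^2)}$.

*Part 2.* Consider four distributions, with $h$ uniform and independent in each.

- $H_0$ is $(v,h,Y_v(w),h(w))$ in the real mode. This is the output of $C_L$.
- $H_1$ is $(v,h,Y_v(w),h(w))$ in the planted mode.
- $H_2$ is $(v,h,Y_v(w),U_L)$ in the planted mode.
- $H_3$ is uniform.

To compare $H_0$ and $H_1$, take strings $e_1,\dots,e_q\in\{0,1\}^{2k}$. Sample $w$ and $h$, set $v_i=G(x_i)\oplus e_i$, and output $(v,h,Y_v(w),h(w))$. Independent uniform $e_i$ give $H_0$, and independent samples of $G(U_k)$ give $H_1$. Replacing the $e_i$ one at a time bounds the distinguishing advantage by $q\gamma$.

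To compare $H_1$ and $H_2$, set $K=q\mu+7q/8$. The input $w$ is uniform in the planted mode. By Lemma 3.2 and (1), we have $p(w\mid Z)\le2^{-K}$ except with probability $e^{-q/(32k^2)}$. Since $L-K\le-q/8$, Lemma 2.2 bounds the statistical distance by $\eta$.

To compare $H_2$ and $H_3$, use (2). In $H_2$, the pair $(v,Y_v(w))$ is a fixed invertible linear function of $2q$ independent samples of $G(U_k)$. The other components are uniform and independent of it. Replacing these samples by uniform strings, one at a time, gives $H_3$ at a cost of $2q\gamma$.

Each reduction adds only $\operatorname{poly}(k,q,L,S_G)$ gates to the distinguisher. Summing the three bounds completes the proof. ∎

**Proof (Theorem 5.1).** The advice has $\lceil\log(2k+1)\rceil$ bits, which is at most $\varepsilon\log m$ for large $m$. Since $q/k^2=\Theta(m^{1-3\varepsilon/4})$, for large $m$ we have $q\ge k\ge5$ and
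$$
m\eta+2^{-q}\le2^{-m^{1-\varepsilon}}. \tag{3}
$$
Also, $m$ and $k$ are polynomially related, so polynomial size and negligible advantage mean the same in either parameter.

*Pseudorandomness.* The bits of $\rho$ outside $v$ and $h$ are independent of $(v,h,w)$. By part 2 of Theorem 4.1, we may replace $(Y_v(w),h(w))$ by a uniform string independent of $\rho$, at negligible cost. This string has at least $2kq$ bits, while $g$ outputs $(k+2)q+k$ bits. The difference is at least $(k-2)q-k\ge q$. After the replacement, Lemma 2.2 shows that $(\rho,z,u)$ is within statistical distance $2^{-q/2}$ of uniform. Finally, when $u$ is uniform and independent of $(\rho,z)$, replacing $G^+(u)$ by a uniform string has negligible cost.

*Ambiguity.* First let $d\le q$. The output of $P_{m,d}$ consists of $\rho$ and the first $s+d$ bits of $z$. For a uniform seed $(\rho,w)$, let $B$ be the event that $(v,h,w)$ has a second preimage under $C_L$. By Theorem 4.1, $\Pr[B]\le\eta$.

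Let $N$ count the strings $w'$ such that
$$
(Y_v(w'),h(w'))\ne(Y_v(w),h(w))\quad\text{and}\quad P_{m,d}(\rho,w')=P_{m,d}(\rho,w).
$$
The first $s+d$ rows of $g$ form a random Toeplitz matrix independent of $(v,h,w)$. Therefore
$$
\mathbb E N\le2^s\cdot2^{-(s+d)}=2^{-d}.
$$
Outside $B$, the output has exactly $1+N$ preimages. It follows that $\operatorname{amb}(P_{m,d})\le\eta+2^{-d}$.

*Entropy.* For any function on $\{0,1\}^m$, the entropy of its output on a uniform input equals $m$ minus the expected logarithm of the number of preimages. On $B$, this logarithm is at most $m$. Outside $B$, it equals $\log(1+N)$, which is at most $N$ because $N$ is a nonnegative integer. The entropy loss is thus at most $m\eta+2^{-d}$.

For $d>q$, extending the output cannot increase the ambiguity or the entropy loss, so the bounds for $d=q$ apply. In all cases, both quantities are at most $m\eta+2^{-\min(d,q)}$. Together with (3) and $q\le m$, this proves the theorem. ∎

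**Proof (Corollary 5.2).** Assume item 1. Items 3 and 4 are instances of Theorem 5.1. For item 2, take $d=\lceil\log^2m\rceil$, so that $P_{m,d}$ is almost injective. A uniform string of length $m+d$ has a preimage with probability at most $2^{-d}$. Hence an inverter with success probability $\delta$ gives a distinguisher with advantage at least $\delta-2^{-d}$, and $\delta$ must be negligible.

Conversely, each of items 2–4 gives a one-way function computable with logarithmic advice. For a generator, first extend its output to twice the seed length by the standard iteration [5], and then apply the preceding argument. To remove the advice, run the algorithm with each of the polynomially many advice strings on an independent input, under its polynomial time bound, and output all the results. Inverting this function requires inverting the component with the correct advice. Padding extends the function to all input lengths. ∎

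**Proof (Theorem 5.3).** Run $P$ with the integer $1+(m\bmod(2k+1))$ in place of $j_k$. Let $\Lambda$ be the set of lengths at which this integer equals $j_k$. On these lengths the algorithm coincides with $P$, which proves the second claim.

The lengths that share a given $k$ form an interval containing at least
$$
(k+1)^{4/\varepsilon}-k^{4/\varepsilon}-1\ge2k+1
$$
integers. Any $2k+1$ consecutive members of this interval include a member of $\Lambda$. Now fix a large $m$, with parameter $k$. One possibility is that $m,\dots,m+2k$ all have parameter $k$. Otherwise, the interval for $k+1$ starts at or before $m+2k$, and its first $2k+3$ members include a member of $\Lambda$. In both cases $\Lambda$ meets $[m,m+4k+2]$, and $4k+2\le m^\varepsilon$ for large $m$. ∎

**Proof (Proposition 6.1).** Start with $\pi$ empty and process the elements $a\in A$ in order. Suppose that some extension $f$ of the current $\pi$ gives $F_a^f(x)=F_a^f(x')$ with $x\ne x'$. Then add to $\pi$ the at most $2t$ query–answer pairs of these two computations. The collision persists in every later extension, so alternative 1 holds for $a$. If there is no such $f$, leave $\pi$ unchanged. In that case $F_a^f$ is injective for every extension of the final $\pi$.

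Fix an $a$ of the second kind, an extension $f$, and $z=F_a^f(x)$. A *certificate* is an input $x'$ together with the query–answer pairs $\tau$ of a possible computation of $F_a$ on $x'$ with output $z$. Let $(x,\tau^*)$ be the true certificate. The inverter maintains a partial function $\sigma$ with $\pi\subseteq\sigma\subseteq f$, initially $\pi$, and repeats the following steps.

1. Choose a certificate $(x',\tau)$ consistent with $\sigma$. One exists, since the true certificate qualifies.
2. Evaluate $F_a^f(x')$, and output $x'$ if the result is $z$.
3. Otherwise, query $f$ on the domain of $\tau$ and add the answers to $\sigma$.

By injectivity, any output equals $x$. In a round with no output we have $x'\ne x$. Then $\tau$ and $\tau^*$ must disagree at some point, since otherwise $\pi\cup\tau\cup\tau^*$ would extend to an oracle with a collision. Both are consistent with $\sigma$, so that point is outside the domain of $\sigma$. Each unsuccessful round thus reveals a new point of $\tau^*$. There are at most $t+1$ rounds, each with at most $2t$ queries, which proves alternative 2.

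For the last claim, let $D=|\operatorname{dom}\pi|$, and assume $D<2^n$, as otherwise the bound is trivial. At the cost of one more query, assume that the algorithm queries its own output. The challenge input $X$ lies in $\operatorname{dom}\pi$ with probability $D/2^n$.

Conditioned on the opposite event, we can generate the experiment as follows. Choose a uniform extension $f'$ of $\pi$, a uniform $X\notin\operatorname{dom}\pi$ and a uniform $y$, all independently. Let $f$ agree with $f'$ except that $f(X)=y$. The algorithm can invert $y$ with oracle $f$ only if one of three events occurs in its run on $y$ with oracle $f'$:

- It queries $X$, which has probability at most $(T+1)/(2^n-D)$.
- The value $y$ is in the range of $\pi$, which has probability at most $D/2^n$.
- A query outside $\operatorname{dom}\pi$ returns $y$, which has probability at most $(T+1)/2^n$.

The conditioning event has probability $(2^n-D)/2^n$. The total success probability is therefore at most $(2D+2T+2)/2^n$, and $D\le2t|A|$. ∎

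## References

[1] B. Barak, S. J. Ong, and S. Vadhan. Derandomization in cryptography. *SIAM Journal on Computing*, 2007.

[2] N. Bitansky, O. Paneth, and D. Wichs. Perfect structure on the edge of chaos: Trapdoor permutations from indistinguishability obfuscation. *TCC*, 2016.

[3] M. Blum and R. Impagliazzo. Generic oracles and oracle classes. *FOCS*, 1987.

[4] G. Di Crescenzo, Y. Ishai, and R. Ostrovsky. Non-interactive and non-malleable commitment. *STOC*, 1998.

[5] O. Goldreich. *Foundations of Cryptography, Volume 1: Basic Tools*. Cambridge University Press, 2001.

[6] O. Goldreich, H. Krawczyk, and M. Luby. On the existence of pseudorandom generators. *SIAM Journal on Computing*, 1993.

[7] O. Goldreich, L. A. Levin, and N. Nisan. On constructing 1-1 one-way functions. *ECCC*, 1995.

[8] J. Håstad, R. Impagliazzo, L. A. Levin, and M. Luby. A pseudorandom generator from any one-way function. *SIAM Journal on Computing*, 28(4):1364–1396, 1999.

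[9] C. Hazay, A. López-Alt, H. Wee, and D. Wichs. Leakage-resilient cryptography from minimal assumptions. *EUROCRYPT*, 2013.

[10] B. Hemenway and R. Ostrovsky. Building lossy trapdoor functions from lossy encryption. *ASIACRYPT*, 2013.

[11] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.

[12] J. Kahn, M. Saks, and C. Smyth. A dual version of Reimer's inequality and a proof of Rudich's conjecture. *CCC*, 2000.

[13] Y. Liu and R. Pass. On one-way functions and Kolmogorov complexity. *FOCS*, 2020. arXiv:2009.11514.

[14] M. Mahmoody and R. Pass. The curious case of non-interactive commitments: On the power of black-box vs. non-black-box use of primitives. *CRYPTO*, 2012.

[15] T. Matsuda and K. Matsuura. On black-box separations among injective one-way functions. *TCC*, 2011.

[16] M. Naor. Bit commitment using pseudorandomness. *Journal of Cryptology*, 1991.

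[17] M. Naor and M. Yung. Universal one-way hash functions and their cryptographic applications. *STOC*, 1989.

[18] C. Peikert and B. Waters. Lossy trapdoor functions and their applications. *STOC*, 2008.

[19] W. Quach, B. Waters, and D. Wichs. Targeted lossy functions and applications. *CRYPTO*, 2021.

[20] J. Rompel. One-way functions are necessary and sufficient for secure signatures. *STOC*, 1990.

[21] L. Rotem and G. Segev. Injective trapdoor functions via derandomization: How strong is Rudich's black-box barrier? *TCC*, 2018.

[22] S. Rudich. *Limits on the Provable Consequences of One-Way Functions*. PhD thesis, University of California, Berkeley, 1988.
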